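\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\rr{{\bf R}}
\def\zz{{\bf Z}}
\def\cc{{\bf C}}
\def\tor{{\bf T}}
\def\ee{{\bf E}}
\def\area{\mathop{\rm area}}
\def\supp{\mathop{\rm supp}}
\def\proof{{\it Proof. }}
\def\qed{$\Box$}

\begin{document}

\title{Spectra of bounded sets and quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spectra of arbitrary bounded measurable sets in $\rr^d$. We prove
that every spectrum has infinitely many Bragg peaks, with a sharp lower
bound on their strength, and that its almost periodic part confines it
to parallel hyperplanes or to a set of codimension two. We also prove
that the quasicrystals cut out by analytic curves are never spectra
unless they have a period. In the plane we treat analytic windows of
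any dimension. Mathematics Subject Classification: 42B10, 52C23.
\end{abstract}

\section{The results}
\label{intro}

Let $\Omega\subset\rr^d$ be a bounded measurable set, scaled and placed so
that $|\Omega|=1$ and $\Omega\subset B(0,\sigma)$. We write
$e(t)=e^{2\pi it}$ and
\[
F(z)=\int_\Omega e(-x\cdot z)\,dx,\qquad Z=\{z\in\cc^d:\ F(z)=0\}.
\]
A set $\Lambda\subset\rr^d$ is {\it orthogonal} for $\Omega$ if the
functions $e(\lambda\cdot x)$, $\lambda\in\Lambda$, are orthogonal in
$L^2(\Omega)$. Equivalently, all non-zero differences of $\Lambda$ lie in
$Z$. If these functions also span $L^2(\Omega)$, then $\Lambda$ is a
{\it spectrum}.

Fuglede \cite{Fug} conjectured that $\Omega$ has a spectrum exactly when it
tiles $\rr^d$ by translations. This is true for convex bodies \cite{LM}
and for unions of two or three intervals \cite{L}, \cite{Shi}. It is false
in general for $d\geq2$; see \cite{Tao}, \cite{Zh}. What makes the line
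accessible is that spectra there have a rigid form. \L aba \cite{L} listed
all spectra of two intervals, and each is periodic. Periodicity was later
proved for finite unions of intervals \cite{BM} and for all bounded sets
\cite{IK}, and rationality was proved in \cite{FS}.

For $d\geq2$ a spectrum need not be periodic, since the columns of $\zz^2$
can slide independently and remain a spectrum for the square. The
question is whether anything worse can happen. The proofs on the line
start from the discreteness of $Z\cap\rr$, and this has no analogue when
$d\geq 2$. For a general bounded set, the main known restriction is the
theorem of Lev and Matolcsi \cite{LM}. It says that the diffraction measure
$\nu$ of a spectrum is a {\it weak tiling}:
\[
\nu\geq0,\qquad \nu(\{0\})=1,\qquad \chi_\Omega*\nu=1.
\]
The atoms of $\nu$ are the {\it Bragg peaks} of $\Lambda$. No assumption
on the boundary of $\Omega$ is made in any of our results. The first one
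shows that a spectrum always has long-range order.

\begin{theorem}
Let $\nu\geq0$ be a locally finite measure such that $\nu(\{0\})=1$ and
$\chi_\Omega*\nu$ is constant almost everywhere. Then for all $R>0$,
\begin{equation}
\sum_{t\in\rr^d}\nu(\{t\})^2\Big(1+\frac{|t|}{R}\Big)^{-d-1}
\geq c_d\frac{R}{\sigma}.
\label{e.atoms}
\end{equation}
In particular, $\nu$ has infinitely many atoms.
\label{thm1}
\end{theorem}

The growth in (\ref{e.atoms}) is sharp in every dimension. To see this, let
$a_j$ be independent and uniform in $[0,1]^{d-1}$. Then
$\bigcup_j\{j\}\times(\zz^{d-1}+a_j)$ is a spectrum for the unit cube, and
its only Bragg peaks are unit masses on $\zz\times\{0\}$.

Our second theorem describes what the peaks say about the points of
$\Lambda$. Consider a non-empty, stationary, ergodic random set $\Lambda$
which is almost surely orthogonal for $\Omega$. Any spectrum yields one,
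by averaging its translates and taking an ergodic component. The
{\it Kronecker factor} of $\Lambda$ consists of a compact abelian group
$K$, a homomorphism $\iota:\rr^d\to K$ with dense image, and a map $\kappa$
with $\kappa(\Lambda-\tau)=\kappa(\Lambda)+\iota(\tau)$. It is the largest
almost periodic factor. Let $\rho_k$ be the conditional expectation of
$\delta_\Lambda=\sum_\lambda\delta_\lambda$ given $\kappa=k$, and let
$\Sigma_k=\supp\rho_k$. Thus $\Lambda\subset\Sigma_{\kappa(\Lambda)}$
almost surely.

\begin{theorem}
Let $d\geq2$. At least one of the following holds for almost every $k$:

\smallskip
(i) near each point of $\rr^d$, the set $\Sigma_k$ is contained in a
complex analytic set of codimension at least 2;

\smallskip
(ii) there are a hyperplane $H$, a constant $C$, and arbitrarily large $R$
such that $\Sigma_k\cap B(0,R)$ is covered by $CR$ translates of $H$.
\label{thm2}
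\end{theorem}

In the plane, {\it(i)} means that $\Sigma_k$ is locally finite. So a planar
spectrum of this kind either lies on parallel lines, as sliding columns
do, or lies in a discrete almost periodic set.

This suggests looking for new spectra among quasicrystals. Let
$M:\rr^d\to\rr^n$ be linear and injective, with $M\rr^d$ dense in
$\tor^n=\rr^n/\zz^n$. For $S\subset\tor^n$, put
\[
\Lambda(S)=\{\xi\in\rr^d:\ M\xi\in S\}.
\]
We take $S$ to be real-analytic, of codimension $d$, and everywhere
transverse to $M\rr^d$. These are curved model sets in the sense of Meyer
\cite{Me}. They include the Fourier quasicrystals built from smooth
Lee--Yang varieties by Kurasov and Sarnak \cite{KS} and by Alon, Kummer,
Kurasov and Vinzant \cite{AKKV}.

For $d=2$ and $n=3$ the latter are serious candidates. They are uniformly
discrete, and their Fourier transforms vanish in a punctured neighbourhood
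of $0$, as is the case for any spectrum. Moreover $S-S$ lies in an
algebraic surface, so that $\Lambda-\Lambda$ lies in the zero set of a
trigonometric polynomial. We show that they are nevertheless excluded.

\begin{theorem}
Let $n=d+1$, and assume that $M\xi\notin\zz^n$ for all $\xi\neq0$. Let $S$
be a union of open real-analytic arcs transverse to $M\rr^d$. If
$\Lambda(S)$ is orthogonal for $\Omega$, then these arcs are parallel line
segments.
\label{thm3}
\end{theorem}

If $M\xi\in\zz^n$ for some $\xi\neq0$, then $\xi$ is a period of
$\Lambda(S)$. In the plane there is no need to restrict $n$.

\begin{theorem}
Let $d=2$ and $n\geq3$. Let $S\subset\tor^n$ be a compact real-analytic
submanifold of codimension 2, without boundary and transverse to $M\rr^2$.
If $\Lambda(S)$ is orthogonal for $\Omega$, then it is a finite union of
sets, each invariant under a non-zero translation.
\label{thm4}
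\end{theorem}

These results fall short of a periodicity theorem for all planar spectra.
Theorem \ref{thm2} only places $\Lambda$ inside a measurably almost periodic
set. Theorem \ref{thm4} needs an analytic one, all of whose points are
used. We have not closed this gap, and we do not address Fuglede's
conjecture on the line.

Theorems \ref{thm1} and \ref{thm2} will be deduced from a bound on the area
of $Z$. It shows that the real zeros of $F$ are sparse, and that only
$O(R)$ irreducible components of $Z$ can meet a ball of radius $R$.
Theorem \ref{thm3} uses the fact that $\chi_\Omega$ takes only two values.
If $S$ had two tangent directions, we could recover a coordinate of $x$,
to accuracy $e^{-cL}$, from $O(L)$ samples $\chi_\Omega(x+g)$. We will see
that the samples of a measurable set carry too little information for
this.

Several ingredients are borrowed. Bragg peaks were obtained from sparse
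difference sets by Strungaru \cite{St}, in the case of Meyer sets. The
use of the Kronecker factor to control large differences goes back to
\cite{FKW}. The exchange of physical and internal space in Section
\ref{r} is that of Matei and Meyer \cite{MM}. The fact about rank one
matrices in Section \ref{c} is from Hua's geometry of matrices \cite{Hua}.

\section{The zero set}
\label{z}

By ``area'' we mean $(2d-2)$-dimensional measure in $\cc^d$. We will use
three standard facts about complex analytic hypersurfaces; see \cite{Ch}.

\begin{itemize}
\item (Wirtinger) The area of a hypersurface is the sum of the volumes of
its $d$ coordinate projections to $\cc^{d-1}$, counted with multiplicity.

\item (Lelong) If a hypersurface of $\cc^d$ passes through $z$, then its
area in $B(z,r)$ is at least $c_dr^{2d-2}$.

\item (Bishop) A local Hausdorff limit of hypersurfaces with locally
bounded areas is a hypersurface or is empty. Area is lower semicontinuous
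under such limits.
\end{itemize}

\begin{lemma}
For $0<r\leq T$,
\[
\area\big(Z\cap\{x+iy:\ |x|_\infty\leq T,\ |y|_\infty\leq r\}\big)
\leq C_d\,\sigma T^dr^{d-1}.
\]
\label{z.lemma1}
\end{lemma}

\proof
We have
\begin{equation}
|F(x+iy)|\leq e^{2\pi\sigma|y|},\qquad F(iy)\geq e^{-2\pi\sigma|y|}.
\label{z.e1}
\end{equation}
By Wirtinger's formula, it is enough to estimate the projection along
$z_1$. Let $z'=x'+iy'\in\cc^{d-1}$ with $|y'|_\infty\leq r$. Let $N(z')$
count the zeros of $F(\cdot,z')$ with $|x_1|\leq T$ and $|y_1|\leq r$. They
lie within $3T$ of $iT$. Jensen's formula on the disc $|z_1-iT|\leq6T$
therefore gives
\begin{equation}
N(z')\log2\leq C\sigma T-\log|F(iT,z')|.
\label{z.e2}
\end{equation}

Let $P_T(x)=T/\pi(x^2+T^2)$. Suppose that $g$ is entire and
$|g(x+iy)|\leq Ae^{2\pi\sigma|y|}$. Then $g(z)e(\sigma z)$ is bounded above
any horizontal line, so that
\[
\log|g(iy+iT)|\leq2\pi\sigma T+\int\log|g(x+iy)|P_T(x)\,dx.
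\]
We apply this in each of the variables $z_2,\dots,z_d$ and use
(\ref{z.e1}). The result is
\[
\int\log|F(iT,x'+iy')|\prod_{j\geq2}P_T(x_j)\,dx'\geq-C\sigma T.
\]
Since $P_T\geq1/(2\pi T)$ on $[-T,T]$, it follows from (\ref{z.e2}) that
\[
\int_{|x'|_\infty\leq T}N(x'+iy')\,dx'\leq C\sigma T^d.
\]
It remains to integrate in $y'$. \qed

\section{Bragg peaks}
\label{b}

{\it Proof of Theorem \ref{thm1}.}
Let $E$ be the closed $\epsilon$-neighbourhood of $(Z\cap\rr^d)\cup\{0\}$
in $\rr^d$. We first estimate its density. Take a maximal
$\epsilon$-separated subset of $Z\cap[-T,T]^d$, and let $N$ be its
cardinality. The complex balls of radius $\epsilon/2$ about its points are
disjoint. For large $T$, Lelong's inequality and Lemma \ref{z.lemma1} give
\[
N\epsilon^{2d-2}\leq C\sigma T^d\epsilon^{d-1}.
\]
Hence $E$ has upper density at most $C\sigma\epsilon$ along the cubes
$[-T,T]^d$.

The measure $\nu$ is bounded on unit balls, uniformly in their position.
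Indeed, $\chi_\Omega*\chi_{B(0,\sigma+1)}$ equals 1 on $B(0,1)$, and its
convolution with $\nu$ is constant. Thus $\nu$ is tempered. Also,
$F\hat\nu$ is a multiple of $\delta_0$, so $\hat\nu$ is supported in
$Z\cup\{0\}$.

Fix a Schwartz function $\psi$ with $\psi(0)=1$ and
$\supp\hat\psi\subset B(0,1)$. Let $g$ be the Fourier transform of the
finite measure $\psi(t/R)\,d\nu(t)$. Then $g$ vanishes off $E$, with
$\epsilon=1/R$. The mean value of $g$ is $\nu(\{0\})=1$. By Wiener's
theorem, the mean value of $|g|^2$ is the sum of the squared moduli of the
atoms. The Cauchy--Schwarz inequality yields
\[
1\leq\frac{C\sigma}{R}\sum_t|\psi(t/R)|^2\nu(\{t\})^2,
\]
which implies (\ref{e.atoms}). \qed

\section{Almost periodicity}
\label{a}

We use the notation introduced before Theorem \ref{thm2}. The main step is
to show that the orthogonality constraint survives between two
{\it independent} samples of $\Lambda$, with $Z$ replaced by another
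hypersurface.

\begin{lemma}
For almost every $(k_1,k_2)\in K\times K$ there is an analytic hypersurface
$D\subset\cc^d$ such that
\begin{equation}
\Sigma_{k_1}-\Sigma_{k_2}\subset D,\qquad
\liminf_{R\to\infty}R^{1-2d}\area(D\cap B(0,R))<\infty.
\label{a.e1}
\end{equation}
\label{a.lemma1}
\end{lemma}

\proof
Let $\tau_T$ be uniform in $[-T,T]^d$, and let $m_T$ be the area measure of
$Z-\tau_T$. By Lemma \ref{z.lemma1} and Fubini's theorem,
\begin{equation}
\ee\,m_T(B(0,R))\leq C\sigma R^{2d-1},\qquad T\geq R.
\label{a.e2}
\end{equation}
Hence $(m_T,\iota(\tau_T))$ converges in law, along a subsequence, to a
pair $(m,k)$. Here $k$ is Haar distributed. By Skorokhod's theorem we may
assume that the convergence holds almost surely.

Lelong's inequality shows that $Z-\tau_T$ then converges to $D=\supp m$ in
the local Hausdorff sense. By Bishop's theorem, $D$ is a hypersurface or is
empty. By (\ref{a.e2}) and Fatou's lemma, it almost surely satisfies the
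growth condition in (\ref{a.e1}).

Let $\phi,\psi\geq0$ be continuous with compact support. Put
$Q=\supp\psi-\supp\phi$ and
\[
a(\tau)=\ee\big[\delta_\Lambda(\phi)\,\delta_{\Lambda-\tau}(\psi)\big],
\qquad
c(k)=\int_K\rho_{k'}(\phi)\,\rho_{k'+k}(\psi)\,dk'.
\]
Orthogonal sets are uniformly separated, so the integrands are bounded,
and $c$ is continuous. The translation action has continuous spectrum on
the orthogonal complement of the Kronecker factor. Wiener's theorem
therefore gives
\[
\ee\,|a(\tau_T)-c(\iota(\tau_T))|\to0.
\]
If $|\tau|$ is large and $Z-\tau$ misses $Q$, then $a(\tau)=0$ by
orthogonality. If $D$ misses $Q$, then so does $Z-\tau_T$ for all large $T$
in our subsequence. By Fatou's lemma, almost surely,
\begin{equation}
D\cap Q=\emptyset\quad\Longrightarrow\quad c(k)=0.
\label{a.e3}
\end{equation}

Now let $\phi,\psi$ range over a countable family containing, for each
rational ball, a function which is positive exactly on that ball. Let $k'$
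be Haar distributed and independent of $(m,k)$. By (\ref{a.e3}), almost
surely $\rho_{k'}(\phi)\rho_{k'+k}(\psi)=0$ for every pair in this family
with $D\cap Q=\emptyset$. This says that
$\Sigma_{k'+k}-\Sigma_{k'}\subset D$. Since $(k'+k,k')$ is Haar distributed
on $K\times K$, the lemma follows. \qed

\bigskip

{\it Proof of Theorem \ref{thm2}.}
Suppose that {\it(i)} does not hold for almost every $k$. Then we can
choose $k_1$ for which {\it(i)} fails, while Lemma \ref{a.lemma1} applies
to $(k_1,k_2)$ for almost every $k_2$. Let $p$ be a point at which
{\it(i)} fails. Consider the smallest germ of a complex analytic set at $p$
containing $\Sigma_{k_1}$. By (\ref{a.e1}) it is a proper germ. It thus has
an irreducible component $\Gamma_p$ of dimension $d-1$.

Take $k_2$ and $D$ as in the lemma. For each $b\in\Sigma_{k_2}$, the
hypersurface $D+b$ contains $\Sigma_{k_1}$, and hence contains $\Gamma_p$.
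Two irreducible hypersurfaces of $\cc^d$ which contain $\Gamma_p$ must
coincide. So there is a single irreducible hypersurface $\Gamma\ni p$,
independent of $b$ and $k_2$, such that
\[
\Gamma-b\subset D\quad\hbox{for all }b\in\Sigma_{k_2}.
\]

Let $R\geq|p|$ and $|b|\leq R$. By Lelong's inequality, $\Gamma-b$ has area
at least $cR^{2d-2}$ in $B(0,3R)$. Distinct translates of $\Gamma$ meet in
sets of area zero. Consequently, $\Sigma_{k_2}\cap B(0,R)$ is covered by at
most
\begin{equation}
CR^{2-2d}\area(D\cap B(0,3R))
\label{a.e4}
\end{equation}
cosets of the closed group $G=\{g\in\rr^d:\ \Gamma+g=\Gamma\}$. The number
(\ref{a.e4}) is finite for every $R$. By (\ref{a.e1}), it is $O(R)$ for
arbitrarily large $R$.

If $\dim G\leq d-2$, then {\it(i)} holds for almost every $k_2$, contrary
to our assumption. Hence $G$ contains a real hyperplane $H$. By analytic
continuation, $\Gamma$ is invariant under the complexification of $H$.
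Being irreducible, it is a single translate of that complex hyperplane.
Thus $G=H$, and {\it(ii)} holds for almost every $k_2$. \qed

\section{Rigidity}
\label{r}

We begin with some notation, which will also be used in Section \ref{c}.
Choose a complement $W$ to $M\rr^d$ in $\rr^n$, and write each $m\in\zz^n$
as
\[
m=M\tau_m+\theta_m,\qquad\tau_m\in\rr^d,\ \theta_m\in W.
\]
The pairs $(\tau_m,\theta_m)$ form a lattice ${\cal L}$ in $\rr^d\times W$.
The $\theta_m$ are dense in $W$. By transversality, $S$ lifts locally to
graphs $\{M\phi(s)+s\}$, where $\phi$ is real-analytic on an open subset of
$W$. For two such graphs $\phi_i,\phi_j$, define
\begin{equation}
\xi_{ij}^m(s)=\phi_i(s+\theta_m)-\phi_j(s)-\tau_m.
\label{r.e1}
\end{equation}

\begin{lemma}
If $\Lambda(S)$ is orthogonal for $\Omega$, then
$\xi^m_{ij}(s)\in Z\cup\{0\}$ wherever it is defined.
\label{r.lemma1}
\end{lemma}

\proof
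Suppose first that $s=\theta_{m'}$ for some $m'$. Then both
$\phi_j(s)-\tau_{m'}$ and $\phi_i(s+\theta_m)-\tau_{m+m'}$ belong to
$\Lambda(S)$. Their difference is (\ref{r.e1}). Such $s$ are dense, and
$Z\cup\{0\}$ is closed. \qed

\bigskip

For a finite list $P$ of vectors in $\rr^d$, we call
$(\chi_\Omega(x+g))_{g\in P}$ the {\it $P$-word} of $x$.

\begin{lemma}
For every $\delta>0$ there is an $N_0$ with the following property. If
$N\geq N_0$ and $P$ has at most $N$ entries, then some subset of $[0,1]^d$
of measure at least $e^{-\delta N}$ consists of points with the same
$P$-word.
\label{r.lemma2}
\end{lemma}

\proof
Choose a finite union $\Omega'$ of axis-parallel cubes with
$|\Omega\triangle\Omega'|<\epsilon$. The words of $\Omega'$ are constant on
the cells cut out by $O_\epsilon(N)$ hyperplanes parallel to the coordinate
hyperplanes. Outside a null set there are thus at most $(C_\epsilon N)^d$
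of them.

On average over $x\in[0,1]^d$, the words of $\Omega$ and $\Omega'$ differ
in at most $\epsilon N$ places. So they differ in at most $2\epsilon N$
places on a set of measure at least $\frac12$. The number of words of
$\Omega$ occurring on this set is at most
\[
(C_\epsilon N)^d\sum_{j\leq2\epsilon N}\binom{N}{j}.
\]
If $\epsilon$ is small and $N$ is then large, this is less than
$\frac12e^{\delta N}$. \qed

\bigskip

{\it Proof of Theorem \ref{thm3}.}
We identify $W$ with $\rr$. Suppose that $S$ has two different tangent
directions. Then there are graphs $\phi_1,\phi_2$ and points $s_1,s_2$ with
\[
V=\phi_1'(s_1)-\phi_2'(s_2)\neq0.
\]
Put $w_j(\theta)=\phi_j(s_j)-\phi_j(s_j+\theta)$. Fix $0<\eta<1$ so small
that $w_1,w_2$ are holomorphic near the disc $|\theta|\leq4\eta$. If
$|\theta_m|\leq3\eta$ and $\tau_m+w_j(\theta_m)=0$, then $|m|\leq C\eta$.
After decreasing $\eta$, this forces $m=0$. Since $Z\cap\rr^d$ is
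symmetric, Lemma \ref{r.lemma1} gives
\begin{equation}
F(\tau_m+w_j(\theta_m))=0\quad\hbox{if }m\neq0,\ |\theta_m|\leq3\eta.
\label{r.e2}
\end{equation}
The assumption on $M$ says that $\theta_m\neq0$ whenever $m\neq0$.

Let $\beta$ be smooth, supported in $[-3\eta,3\eta]$, and equal to 1 on
$[-2\eta,2\eta]$. For an integer $L\geq1$ and $(z,y)\in\rr^d\times\rr$,
define
\begin{equation}
k_L(z,y)=\int\frac{e(-z\cdot w_1(\theta))-e(-z\cdot w_2(\theta))}{\theta}
\,\beta(\theta)e^{-L\theta^2}e(y\theta)\,d\theta.
\label{r.e3}
\end{equation}
The singularity at $\theta=0$ is removable, because $w_1(0)=w_2(0)=0$. We
claim that, for $z$ in any fixed bounded set,
\begin{equation}
|k_L(z,y)|\leq Ce^{-cL}y^{-2},\qquad|y|\geq L,
\label{r.e4}
\end{equation}
with $c,C>0$ independent of $L$.

To prove this, integrate by parts twice. This gains a factor $y^{-2}$ and
costs $O(L^2)$. Then move the path of integration to
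\[
\theta=t+ib(t)\,\hbox{sgn}\,y,\qquad b(t)=\max(\eta-|t|,0).
\]
The path changes only where the integrand is holomorphic. On the new path,
\[
|e^{-L\theta^2}e(y\theta)|=e^{-Lt^2+Lb^2-2\pi|y|b}
\leq e^{-L(t^2+b)}\leq e^{-L\eta^2/4}.
\]
This proves (\ref{r.e4}).

For $h\in\rr^d$, let $G_h(z,y)=\chi_\Omega(z)k_L(z+h,y)$. Its Fourier
transform on $\rr^{d+1}$ is
\[
\hat G_h(\tau,\theta)=\beta(\theta)e^{-L\theta^2}\,
\frac{e(-h\cdot w_1(\theta))F(\tau+w_1(\theta))
-e(-h\cdot w_2(\theta))F(\tau+w_2(\theta))}{\theta}.
\]
By (\ref{r.e2}), this vanishes at every non-zero point of ${\cal L}$. At
the origin we use $F(0)=1$ and $w_1'(0)-w_2'(0)=-V$ to get
\[
\hat G_h(0,0)=A+2\pi i\,h\cdot V,\qquad A=-\nabla F(0)\cdot V.
\]
So the periodization of $G_h$ over the dual lattice ${\cal L}^*$ is
constant almost everywhere. With $\Delta$ denoting the density of
${\cal L}^*$, we have
\begin{equation}
\sum_{(g,\gamma)\in{\cal L}^*}\chi_\Omega(x+g)\,k_L(x+h+g,y+\gamma)
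=\Delta(A+2\pi i\,h\cdot V).
\label{r.e5}
\end{equation}
For fixed $x$, both sides are continuous in $(h,y)$, by (\ref{r.e4}). Hence
there is a set $X$ of full measure such that (\ref{r.e5}) holds for all
$x\in X$ and all $h,y,L$.

We take $y=0$ and $x\in[0,1]^d$. Only terms with $|g|\leq\sigma+\sqrt d$
then appear in (\ref{r.e5}). Let $P_L$ list the vectors $g$ of the points
$(g,\gamma)\in{\cal L}^*$ with $|g|\leq\sigma+\sqrt d$ and
$|\gamma|\leq L$. It has at most $C_0L$ entries. For bounded $h$, the terms
with $|\gamma|>L$ contribute $O(e^{-cL})$, by (\ref{r.e4}).

Suppose that $x,x'\in X\cap[0,1]^d$ have the same $P_L$-word. Apply
(\ref{r.e5}) to $x$ with $h=x'-x$, and to $x'$ with $h=0$. The terms with
$|\gamma|\leq L$ in the two sums are identical. Subtracting, we find that
\[
|(x'-x)\cdot V|\leq Ce^{-cL}.
\]
Up to a null set, the points with any given word therefore lie in a slab of
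width $Ce^{-cL}$. They form a set of measure $O(e^{-cL})$. For large $L$,
this contradicts Lemma \ref{r.lemma2} with $N=C_0L$ and $\delta=c/(2C_0)$.
\qed

\section{Conclusion}
\label{c}

{\it Proof of Theorem \ref{thm4}.}
Let $S_1,\dots,S_N$ be the components of $S$. By compactness and
transversality, the preimage of $S$ in $\rr^n$ projects to $W$ as a
covering. Each $S_i$ is thus the image of a graph $\phi_i$, defined on all
of $W$ and with bounded derivative.

Since $W$ is connected and $F(0)\neq0$, Lemma \ref{r.lemma1} shows that
each $\xi^m_{ij}$ either vanishes identically or takes all its values in
$Z$. We also note that
\begin{equation}
\hbox{if }\xi^m_{ii}\hbox{ is constant, its value is a period of }
\Lambda(S_i).
\label{c.e1}
\end{equation}
Indeed, modulo $\zz^n$, translation by $M\xi^m_{ii}$ takes the point of
$S_i$ with parameter $s$ to the point with parameter $s+\theta_m$.

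The set $Z\cap\rr^2$ has empty interior. So the derivative of $\xi^m_{ij}$
has rank at most 1 everywhere. Since the $\theta_m$ are dense,
\begin{equation}
\hbox{rank}\,(d\phi_i(s')-d\phi_j(s))\leq1
\quad\hbox{for all }i,j,s,s'.
\label{c.e2}
\end{equation}
Let $B=d\phi_1(0)$, and let ${\cal D}$ be the set of all non-zero maps of
the form $d\phi_i(s)-B$. They have rank one.

If two maps of rank one differ by a map of rank at most one, then they have
the same image or the same kernel. Suppose that two members of ${\cal D}$
have different images. Then they have the same kernel. Any third member has
an image different from one of theirs, so it has that kernel too. We are
left with three cases.

\begin{itemize}

\item Let ${\cal D}=\emptyset$. Then every $\xi^m_{ii}$ is the constant
$B\theta_m-\tau_m$. This is non-zero for some $m$, since ${\cal L}$ spans
$\rr^2\times W$. Now apply (\ref{c.e1}).

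\item Let ${\cal D}\neq\emptyset$, with a common image $\rr v$. Choose
$u\neq0$ perpendicular to $v$. Then $u\cdot\phi_i(s)=u\cdot Bs+c_i$, and
therefore
\[
u\cdot\xi^m_{ij}(s)=c_i-c_j+\ell(m),\qquad
\ell(m)=u\cdot(B\theta_m-\tau_m).
\]
Since ${\cal D}\neq\emptyset$, there are $i,j$ and a ball $U\subset W$ such
that $\xi^m_{ij}$ is non-constant whenever $\theta_m\in U$. For each such
$m$, the function $F$ vanishes on a segment of the line
$u\cdot\xi=c_i-c_j+\ell(m)$, and hence on the whole line. As
$F\not\equiv0$, only finitely many of these lines meet any bounded set.

The model set $\{\tau_m:\ \theta_m\in U\}$ is relatively dense in $\rr^2$.
So for a suitable $C$, infinitely many $m$ satisfy $\theta_m\in U$ and
$|\ell(m)|\leq C$. Infinitely many of these share one value of $\ell$.
Taking differences, we obtain $m$ with $\ell(m)=0$, with $\theta_m$
bounded, and with $|\tau_m|$ as large as we please.

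For such an $m$, every $\xi^m_{ii}$ is non-zero and takes values in
$Z\cap\rr v$. This set is discrete, because $F(0)\neq0$. Hence every
$\xi^m_{ii}$ is constant, and (\ref{c.e1}) applies.

\item Let ${\cal D}\neq\emptyset$, with a common kernel $W_0$. The
intersection of all tangent spaces of $S$ is then
\[
T_0=\{MBs+s:\ s\in W_0\},
\]
which has dimension $n-3$. The compact manifold $S$ is invariant under
$T_0$, and hence under the closure of $T_0$ in $\tor^n$. The Lie algebra of
this closure is tangent to $S$ at every point, so it equals $T_0$.

Thus $T_0$ is the Lie algebra of a subtorus. Dividing by this subtorus
does not change $\Lambda(S)$, and it preserves transversality. We may
therefore assume that $n=3$. The resulting curves have two different
tangent directions. By Theorem \ref{thm3}, $M\xi\in\zz^3$ for some
$\xi\neq0$, and this $\xi$ is a period of $\Lambda(S)$. \qed

\end{itemize}

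\end{document}
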